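\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\pext}{p_{\mathrm{ext}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\proofstep}[1]{\medskip\noindent\emph{#1.}}

\title{Correlation detection in trees by penalized matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganassali, Lelarge and Massouli\'e characterized in five equivalent ways when the correlation of two Galton--Watson trees can be detected by a one-sided test. We give a short proof of their theorem which uses no formula for the likelihood ratio. It rests on a maximum-weight matching recursion with a constant penalty, and its only computation is the expected number of matchings between two sets of Poisson size.

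We also give a short proof of the consequence for graphs: whenever detection is feasible, their algorithm \texttt{MPAlign} achieves one-sided partial alignment in polynomial time. One count of labelings replaces the coupling and change-of-measure lemmas used so far.
\end{abstract}

\maketitle

\section*{Introduction}

\textbf{Correlated Erd\H{o}s--R\'enyi model.}
Fix $\lambda>0$ and $s\in[0,1]$. Two graphs $G,G'$ on $[n]$ are sampled independently over pairs of vertices. A pair is an edge of both graphs with probability $\lambda s/n$, of $G$ alone with probability $\lambda(1-s)/n$, and of $G'$ alone with that same probability. Renaming each vertex $u$ of $G'$ as $\pi^*(u)$, for an independent uniform permutation $\pi^*$, gives a graph $H$.

\medskip
\textbf{Planted graph alignment.}
From $(G,H)$ one builds an injective map $\hat\pi$ from a subset of $[n]$ to $[n]$. It achieves \emph{one-sided partial alignment} if, with high probability (w.h.p.), it agrees with $\pi^*$ at $\Omega(n)$ vertices and disagrees at $o(n)$ vertices of its domain. Neighborhoods in these graphs are mostly trees, so deciding whether $u'=\pi^*(u)$ leads to testing two random trees for correlation.

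\medskip
\textbf{Phase diagram.}
No positive fraction of $\pi^*$ can be recovered if $\lambda s\le1$ \cite{imp}, whereas this is possible with unlimited computation if $\lambda s>1$ \cite{DD}. Tree testing was introduced in \cite{GM}, and gave a polynomial-time method for $\lambda$ and $s$ close to $1$. Ganassali, Lelarge and Massouli\'e \cite{GLM} then showed that alignment is easy whenever the tree problem admits a one-sided test. With $\alpha\approx0.338$ denoting Otter's constant, there is no such test for $s\le\sqrt\alpha$, and there is one for $s>\sqrt\alpha$ and $\lambda$ large \cite{GMS}. Maier and Massouli\'e \cite{MM} give detailed proofs and extend the theory to asymmetric graphs; see also the survey \cite{Mas}.

\section*{Problem description and overview of contributions}

Let $\dQ$ be the law of two independent Galton--Watson trees with offspring $\Poi(\lambda)$, and let $\dP$ be the law of two correlated ones (see Section \ref{sec:notations}; in \cite{GLM} these are $\dP^{(\lambda)}_\infty$ and $\dP^{(\lambda,s)}_\infty$). Write $\dQ_d,\dP_d$ for the laws of the trees pruned at depth $d$, and set
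\[
L_d=\dP_d/\dQ_d,\qquad \KL_d=\dE_\dP[\log L_d].
\]
Let $\pext(r)$ be the extinction probability for offspring $\Poi(r)$. We reprove the main theorem of \cite{GLM}, together with its algorithmic consequence.

\begin{theorem}[Correlation detection in trees, {\cite[Theorem 1]{GLM}}]\label{thm:trees}
If $\lambda s>1$, each of the following conditions implies all the others.
\begin{itemize}
\item[$(i)$] Some one-sided test distinguishes $\dP_d$ from $\dQ_d$.
\item[$(ii)$] $\KL_d\to\infty$.
\item[$(iii)$] For some $a_d\to\infty$, $\dQ(L_d>a_d)\to0$ and $\liminf_d\dP(L_d>a_d)>0$.
\item[$(iv)$] The $\dQ$-martingale $(L_d)$ is not uniformly integrable; equivalently, its almost sure limit satisfies $\dE_\dQ[L_\infty]<1$.
\item[$(v)$] $\dP\big(\liminf_d(\lambda s)^{-d}\log L_d>0\big)\ge1-\pext(\lambda s)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Graph alignment, {\cite[Theorem 2]{GLM}}]\label{thm:graphs}
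If the tree problem with parameters $(\lambda,s)$ admits a one-sided test, then \texttt{MPAlign} achieves one-sided partial alignment in polynomial time.
\end{theorem}

The proofs differ from the earlier ones on three points.
\begin{itemize}
\item[$(1)$] \emph{The likelihood ratio is not computed for Theorem \ref{thm:trees}.} The substantial implication is $(ii)\Rightarrow(v)$. In \cite{GLM} it goes through a recursion for $L_d$, an expansion of $L_d$ over all trees and their pairs of embeddings, and estimates of two random products. We use instead that $L_d$ essentially dominates every nonnegative statistic with null mean at most $1$, and we choose a convenient statistic. The random combinatorial weights are replaced by a constant cost $\lambda^2$ per vertex. What remains is a sum of bounded independent variables, for which one variance gives the almost sure statement.

\item[$(2)$] \emph{The conditions form a single cycle.} In the order $(v)\Rightarrow(iii)\Rightarrow(i)\Rightarrow(iv)\Rightarrow(ii)$, the other implications take a line or two each. The Neyman--Pearson case analysis, the construction of thresholds from $(iv)$, and the fixed point equation for $\dE_\dQ[L_\infty]$ are not needed.

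\item[$(3)$] \emph{One count links graphs to trees.} The proof of Theorem \ref{thm:graphs} in \cite{GLM} imports four lemmas from \cite{GM}, and adds a change of measure between disjoint and independent trees. The authors of \cite{MM} report an oversight in the earlier treatment of that comparison and repair it, in their more general model, by a seven-page exploration argument. Here Lemma \ref{lem:count} and a bound on the maximum degree do all of this work.
\end{itemize}

Several ingredients are borrowed. Following the intersection tree to a deep generation, and averaging a statistic of fixed depth there, is the idea of Step 6 of the proof in \cite{GLM}. The matching recursion and the union bound over matchings come from \cite{GM}, where the recursion starts from unit weights, has no penalty, and is analyzed for $\lambda$ near $1$. What we add is the penalty and the initial weights, which make the null bound immediate for every $\lambda$. The domination in $(1)$ is the classical numeraire property of likelihood ratios (see \cite{LRR}), and its use with the Borel--Cantelli lemma is as in \cite{AC}. On graphs we keep the plan of \cite{GLM}: a second moment for correct matches, and a disjoint pair of dangling trees for wrong ones. Sublogarithmic depths combined with a degree bound are used in \cite{CWY}, for diverging degrees.

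\medskip
\textbf{Paper organization.}
Section \ref{sec:notations} defines the tree models. Theorem \ref{thm:trees} is proved in Section \ref{sec:trees} and Theorem \ref{thm:graphs} in Section \ref{sec:graphs}. The depth and threshold are inputs of \texttt{MPAlign}, and we choose them for convenience. Appendix \ref{app}, which neither theorem needs, also covers the values chosen in \cite{GLM}.

\section{Notations and problem statement}\label{sec:notations}

\subsection{Trees and matchings}
Trees are rooted and locally finite, and the children of each vertex are ordered. We write $t_v$ for the subtree of $t$ formed by $v$ and its descendants. If the root has $c$ children, their subtrees are $t_1,\dots,t_c$. A function of a pair of trees \emph{has depth $d$} if it depends only on the two trees pruned at depth $d$.

If the roots of $t,t'$ have $c,c'$ children, a \emph{matching} is a subset $M$ of $[c]\times[c']$, possibly empty, in which no first coordinate and no second coordinate is repeated. There are $k!\binom ck\binom{c'}k$ matchings of size $k$.

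\subsection{Models of random trees}
Let $\GW^\mu$ be the Galton--Watson law with offspring $\Poi(\mu)$, and $\GW^\mu_d$ its pruning at depth $d$. Writing $c_x$ for the number of children of $x$ and $p_\mu(k)=e^{-\mu}\mu^k/k!$, we have
\begin{equation}\label{eq:GW}
\GW_d^\mu(t)=\prod_{x\in t\text{ of depth}<d}p_\mu(c_x).
\end{equation}
Throughout, $r:=\lambda s$.

Under the \emph{independent model} $\dQ$, the trees $T,T'$ are independent with law $\GW^\lambda$.

Under the \emph{correlated model} $\dP$, one first draws an \emph{intersection tree} $\tau^*\sim\GW^r$. To obtain $T$, each vertex of $\tau^*$ receives $\Poi(\lambda(1-s))$ further children, each the root of a $\GW^\lambda$ tree, all independently. An independent repetition on the same $\tau^*$ gives $T'$. Finally, all sets of siblings in $T$ and in $T'$ are put in independent uniform orders. Both laws are invariant under reordering either tree, and hence so is $L_d$.

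Let $\cL_d$ be generation $d$ of $\tau^*$, and $Z_d=|\cL_d|$. The construction gives the \emph{branching property}: conditionally on $\tau^*$ up to depth $d$, the pairs $(T_v,T'_v)$, $v\in\cL_d$, are independent with law $\dP$. We use one textbook fact about branching processes with mean $r>1$ and finite variance \cite[Section I.6]{AN}: there is a finite random variable $W$ such that
\begin{equation}\label{eq:W}
r^{-d}Z_d\to W\quad\text{a.s.},\qquad \dP(W>0)=1-\pext(r)>0.
\end{equation}

\subsection{One-sided tests}
A \emph{one-sided test} is a sequence of events $A_d$ of depth $d$ with $\dQ(A_d)\to0$ and $\liminf_d\dP(A_d)>0$.

Since $L_d$ is the density of $\dP$ with respect to $\dQ$ on events of depth $d$, it is a nonnegative $\dQ$-martingale of mean $1$. Its limit satisfies $\dE_\dQ[L_\infty]\le1$ by Fatou's lemma. By Scheff\'e's lemma, equality holds exactly when $L_d$ converges in $L^1$, that is, when it is uniformly integrable. So the two forms of $(iv)$ agree.

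\section{Lower bounds on the likelihood ratio}\label{sec:trees}

\subsection{A penalized matching weight}
The next proposition amplifies evidence of correlation found at one fixed depth.

\begin{proposition}\label{prop:amplify}
Let $r>1$, and let $f$ be a bounded function of depth $m$ with $\dE_\dQ[e^f]\le1$. Then, $\dP$-almost surely,
\[
\liminf_{d\to\infty}r^{-d}\log L_{m+d}\ \ge\ \Big(\dE_\dP[f]-\frac{\lambda^2}{r-1}\Big)W.
\]
\end{proposition}

\begin{proof}
Define functions $w_d$ of depth $m+d$ by $w_0=f$ and
\begin{equation}\label{eq:w}
w_{d+1}(t,t')=-\lambda^2+\max_{M}\sum_{(i,j)\in M}w_d(t_i,t'_j),
\end{equation}
where $M$ ranges over the matchings between the children of the two roots.

\proofstep{Step 1: $\dE_\dQ[e^{w_d}]\le1$ for all $d$}
We argue by induction, bounding the maximum by a sum:
\[
e^{w_{d+1}(T,T')}\le e^{-\lambda^2}\sum_M\prod_{(i,j)\in M}e^{w_d(T_i,T'_j)}.
\]
A matching uses each subtree at most once. Under $\dQ$, given the root degrees, each product thus has independent factors and mean at most $1$. Since $\dE\binom{\Poi(\lambda)}k=\lambda^k/k!$, the expected number of matchings is $\sum_k k!\,(\lambda^k/k!)^2=e^{\lambda^2}$, which cancels the penalty.

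\proofstep{Step 2: the likelihood ratio dominates $w_d$}
By Step 1,
\[
\dP\big(L_{m+d}\le e^{w_d-d}\big)=\dE_\dQ\big[L_{m+d}\one_{L_{m+d}\le e^{w_d-d}}\big]\le e^{-d}.
\]
By the Borel--Cantelli lemma, $\dP$-almost surely $\log L_{m+d}>w_d-d$ for all large $d$.

\proofstep{Step 3: $w_d$ is large under $\dP$}
At each vertex of $\tau^*$ of depth less than $d$, take in \eqref{eq:w} the matching that pairs the two copies of each of its children in $\tau^*$. This gives
\begin{equation}\label{eq:planted}
w_d(T,T')\ge\sum_{v\in\cL_d}f(T_v,T'_v)-\lambda^2(Z_0+\dots+Z_{d-1}).
\end{equation}
Write the sum over $\cL_d$ as $Z_d\,\dE_\dP[f]+X_d$. By the branching property, $\dE_\dP[X_d^2]=r^d\,\mathrm{Var}_\dP(f)$. Hence $\sum_d(r^{-d}X_d)^2$ has finite mean, and $r^{-d}X_d\to0$ almost surely. By \eqref{eq:W}, also $r^{-d}(Z_0+\dots+Z_{d-1})\to W/(r-1)$. So the right side of \eqref{eq:planted}, divided by $r^d$, tends to $(\dE_\dP[f]-\lambda^2/(r-1))W$. Step 2 finishes the proof.
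\end{proof}

\subsection{Proof of Theorem \ref{thm:trees}}
\begin{proof}
\emph{Step 1: $(ii)\Rightarrow(v)$.}
Choose $m$ with $\KL_m-\log2>\lambda^2/(r-1)$. For $b>0$, the function
\[
f=\min\Big(b,\ \log\frac{1+L_m}2\Big)
\]
is bounded and satisfies $\dE_\dQ[e^f]\le1$. As $b\to\infty$, $\dE_\dP[f]$ increases to a limit which is at least $\KL_m-\log2$. Fix $b$ with $\dE_\dP[f]>\lambda^2/(r-1)$. Proposition \ref{prop:amplify} gives $\liminf_d r^{-d}\log L_d>0$ almost surely on $\{W>0\}$, and $(v)$ follows from \eqref{eq:W}.

\proofstep{Step 2: $(v)\Rightarrow(iii)\Rightarrow(i)$}
Take $a_d=d$. Markov's inequality gives $\dQ(L_d>d)\le1/d$. Condition $(v)$ and Fatou's lemma give $\liminf_d\dP(L_d>d)\ge1-\pext(r)>0$. This is $(iii)$, and the events in $(iii)$ form a one-sided test by definition.

\proofstep{Step 3: $(i)\Rightarrow(iv)$}
For events $A_d$ of depth $d$ and any $a>0$,
\[
\dP(A_d)\le a\,\dQ(A_d)+\dE_\dQ[L_d\one_{L_d>a}].
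\]
If $(L_d)$ is uniformly integrable, $\dQ(A_d)\to0$ therefore forces $\dP(A_d)\to0$.

\proofstep{Step 4: $(iv)\Rightarrow(ii)$}
By Jensen's inequality, $\KL_d=\dE_\dQ[L_d\log L_d]$ is nondecreasing. If $(ii)$ fails, it is bounded by some $C$. Since $x\log x\ge-1$, we get $\dE_\dQ[L_d\one_{L_d>a}]\le(C+1)/\log a$ for all $d$ and $a>1$, so $(L_d)$ is uniformly integrable.
\end{proof}

\begin{remark}[On the assumption $\lambda s>1$]\label{rem:subcritical}
A one-sided test can exist only if $r>1$, as observed in \cite{GLM}. Indeed, given $Z_h=0$ and the two trees up to depth $h$, the subtrees rooted at depth $h$ are independent $\GW^\lambda$ trees, as they are under $\dQ$. Hence $\dP(A_d)\le\dP(Z_h>0)+\dE_\dQ[L_h\one_{A_d}]$. If $\dQ(A_d)\to0$, letting $d\to\infty$ and then $h\to\infty$ gives $\limsup_d\dP(A_d)\le1-\pext(r)$, which is $0$ for $r\le1$.
\end{remark}

\begin{remark}[On condition $(ii)$]
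The implication $(ii)\Rightarrow(i)$ is stated for arbitrary filtrations in \cite[Proposition 3.2]{Mas}, but it does require some structure. On the integers $k\ge1$, take $Q(k)=2^{-k}$ and $P(k)=1/(k(k+1))$, and observe $\min(k,d)$ at time $d$. The divergence tends to infinity, yet $P\ll Q$ rules out a one-sided test.
\end{remark}

\section{Consequences for partial graph alignment}\label{sec:graphs}

We now assume that a one-sided test exists. By Remark \ref{rem:subcritical} and Theorem \ref{thm:trees}, $r>1$ and $(v)$ holds. The algorithm ignores the names of vertices, so we may take $\pi^*=\mathrm{id}$ and $H=G'$. Probabilities in the graph model are denoted by $\Pr$.

\subsection{Algorithm description}
Let $B_G(u,d)$ be the subgraph induced by the vertices within distance $d$ of $u$, rooted at $u$. When it is a tree, its subtrees rooted at the neighbors of $u$ are the \emph{dangling trees} of $u$.

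Given a depth $d$ and a threshold $\theta$, \texttt{MPAlign} \cite{GLM} returns the set $\cM$ of pairs $(u,u')$ with two properties:
\begin{itemize}
\item $B_G(u,d)$ and $B_{G'}(u',d)$ are trees;
\item there are distinct dangling trees $D_1,D_2,D_3$ of $u$ in $G$, and distinct dangling trees $D'_1,D'_2,D'_3$ of $u'$ in $G'$, with $L_{d-1}(D_i,D'_i)>\theta$ for $i=1,2,3$.
\end{itemize}
The estimator $\hat\pi$ keeps those pairs which share neither their first nor their second coordinate with another pair of $\cM$. We take
\[
d=\big\lceil\sqrt{\log n}\,\big\rceil,\qquad\theta=n^5.
\]

Let $\Delta=\lceil2\log n/\log\log n\rceil$. Since $n\lambda^\Delta/\Delta!\to0$, w.h.p.\ all degrees in $G$ and $G'$ are less than $\Delta$. Balls of radius $d$ then have at most $\Delta^d=n^{o(1)}$ vertices. In particular,
\begin{equation}\label{eq:small}
\text{w.h.p.\ every ball of radius $d$ in $G$ or $G'$ has at most $\sqrt n/2$ vertices.}
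\end{equation}

\textit{Running time.}
The algorithm evaluates likelihood ratios through the following recursion from \cite{GLM}, where $c,c'$ are the root degrees and $L_0=1$:
\begin{equation}\label{eq:rec}
L_{h+1}(t,t')=\sum_M e^{r}(s/\lambda)^{|M|}(1-s)^{c+c'-2|M|}\prod_{(i,j)\in M}L_h(t_i,t'_j).
\end{equation}
To check it, note that under $\dP$ the root degrees are $c,c'$ and the common children form a given matching $M$ of size $k$ with probability
\[
\frac{p_r(k)\,p_{\lambda-r}(c-k)\,p_{\lambda-r}(c'-k)}{k!\binom ck\binom{c'}k}=p_\lambda(c)\,p_\lambda(c')\,e^r(s/\lambda)^k(1-s)^{c+c'-2k}.
\]
Given this event, the matched pairs of subtrees have law $\dP$ and the other subtrees have law $\GW^\lambda$, independently. Summing over $M$ and dividing by $\dQ_{h+1}(t,t')$ gives \eqref{eq:rec}.

W.h.p.\ the recursion is run for at most $d$ rounds on at most $(n\Delta)^2$ pairs of directed edges, with at most $(\Delta+1)^\Delta=n^{2+o(1)}$ terms each. There are then at most $n^2\Delta^6$ pairs of triples to inspect. The number of arithmetic operations is thus polynomial. We make no other use of \eqref{eq:rec}.

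\subsection{Counting pairs of disjoint neighborhoods}
A ball which is a tree is viewed as an ordered tree by sorting siblings according to their names in $[n]$. We call this ordered tree its \emph{shape}.

\begin{lemma}\label{lem:count}
Fix $\mu>0$. Let $\Gamma,\Gamma'$ be random graphs on a set $V\subset[n]$ with $|V|\ge n-2$. Suppose that the vectors $(\one_{e\in\Gamma},\one_{e\in\Gamma'})$ are independent over the vertex pairs $e$, and that each coordinate has mean $\mu/n$. Let $v\ne v'$ be in $V$, and let $t,t'$ be trees of depth at most $h$ with $k\le\sqrt n$ vertices in total. Then the probability that $B_\Gamma(v,h)$ and $B_{\Gamma'}(v',h)$ are vertex-disjoint trees of shapes $t$ and $t'$ is
\[
e^{O(k^2/n)}\,\GW^\mu_h(t)\,\GW^\mu_h(t')
\]
for large $n$, with an implied constant depending only on $\mu$.
\end{lemma}

\begin{proof}
Label the vertices of $t$ and $t'$ by distinct elements of $V$, increasingly among siblings, with the roots labeled $v$ and $v'$. The number of such labelings is
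\[
\frac{(|V|-2)!}{(|V|-k)!\,\prod_x c_x!}=e^{O(k^2/n)}\frac{n^{k-2}}{\prod_x c_x!},
\]
where $x$ runs over both trees. Let $a$ be the number of vertices of depth less than $h$. A given labeling describes the two balls exactly when three conditions hold.
\begin{itemize}
\item Each of the $k-2$ tree edges is present in its own graph. This has probability $(\mu/n)^{k-2}$.
\item None of the $a$ vertices has, in its own graph, a neighbor among the $|V|-k$ unused vertices. This has probability $(1-\mu/n)^{a(|V|-k)}=e^{-\mu a+O(k^2/n)}$.
\item Certain other pairs of used vertices are absent from $\Gamma$, from $\Gamma'$, or from both. This has probability between $(1-2\mu/n)^{k^2}$ and $1$.
\end{itemize}
The conditions concern disjoint sets of pairs, so they are independent. Different labelings give disjoint events. The total is therefore $e^{O(k^2/n)}e^{-\mu a}\mu^{k-2}/\prod_xc_x!$, which is the claim by \eqref{eq:GW}.
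\end{proof}

Let $U=G\cup G'$. It is an Erd\H{o}s--R\'enyi graph with edge probability $\nu/n$, where $\nu=\lambda(2-s)>1$.

\begin{corollary}\label{cor:coupling}
If $\nu^h=o(\sqrt n)$, the balls of radius $h$ around two given vertices of $U$ are w.h.p.\ disjoint trees, and the law of their shapes is within $o(1)$ of $\GW_h^\nu\otimes\GW_h^\nu$ in total variation.
\end{corollary}

\begin{proof}
Two $\GW^\nu_h$ trees have $O(\nu^h)$ vertices on average. So for some $k=o(\sqrt n)$ they have at most $k$ vertices w.h.p. Apply Lemma \ref{lem:count}, with $\Gamma=\Gamma'=U$, to every pair of shapes with at most $k$ vertices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graphs}}
\begin{proof}
\emph{Step 1: correct matches.}
Color each edge of $U$ according to whether it lies in both graphs, in $G$ only, or in $G'$ only. Given $U$, the colors are independent, with probabilities proportional to $s$, $1-s$ and $1-s$. Color a $\GW^\nu$ tree in the same way. By Poisson splitting, the components of its root in the $G$-edges and in the $G'$-edges form a pair of law $\dP$, up to ordering.

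In such a pair, the number of $v\in\cL_1$ with $L_{d-1}(T_v,T'_v)>\theta$ is Poisson with mean $r\,\dP(L_{d-1}>\theta)$. Since $\log\theta=o(r^d)$, condition $(v)$ shows that this mean is at least $r(1-\pext(r))-o(1)$. Now the event $\{(u,u)\in\cM\}$ is determined by the colored ball $B_U(u,d)$. By Corollary \ref{cor:coupling}, its probability is at least $\eta-o(1)$, where
\[
\eta=\sum_{k\ge3}p_{r(1-\pext(r))}(k)>0,
\]
and the events for two distinct vertices have covariance $o(1)$. By Chebyshev's inequality, w.h.p.\ $\cM$ contains at least $(\eta-o(1))n$ correct pairs.

\proofstep{Step 2: separated trees fail the test}
Call a dangling tree $D$ of $u$ in $G$ and a dangling tree $D'$ of $u'$ in $G'$ \emph{separated} if $D\cup\{u\}$ and $D'\cup\{u'\}$ have no common vertex. In that case, with $v,v'$ their roots, $D$ and $D'$ are the balls of radius $d-1$ around $v$ in $G-\{u,u'\}$ and around $v'$ in $G'-\{u,u'\}$.

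Fix $u,u',v,v'$, apply Lemma \ref{lem:count} to these two graphs with $\mu=\lambda$, and sum over shapes. The probability of a separated pair with at most $\sqrt n$ vertices and $L_{d-1}(D,D')>\theta$ is
\[
O\big(\dQ(L_{d-1}>\theta)\big)=O(1/\theta).
\]
There are at most $n^4=o(\theta)$ quadruples. By \eqref{eq:small}, w.h.p.\ no separated pair has $L_{d-1}(D,D')>\theta$.

\proofstep{Step 3: wrong matches lie near cycles}
Let $\cS$ be the set of vertices $u$ for which $B_U(u,3d)$ is not a tree. Since $\nu^{3d}=n^{o(1)}$, Corollary \ref{cor:coupling} and Markov's inequality give $|\cS|=o(n)$ w.h.p.

Let $(u,u')\in\cM$ with $u\ne u'$ and $u\notin\cS$. We claim that one of its three pairs $(D_i,D'_i)$ is separated. This is clear if $u$ and $u'$ are at distance more than $2d$ in $U$. Otherwise all six dangling trees lie in the tree $B_U(u,3d)$. The path from $u$ to $u'$ in this tree contains the root of at most one $D_i$ and of at most one $D'_i$. For a remaining index $i$, the sets $D_i\cup\{u\}$ and $D'_i\cup\{u'\}$ lie in different components once the edges of the path are deleted. This proves the claim.

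The same argument applies with the two graphs exchanged. By Step 2, w.h.p.\ every wrong pair of $\cM$ thus has both coordinates in $\cS$. Then $\hat\pi$ makes at most $|\cS|$ errors, and at most $|\cS|$ correct pairs are discarded in forming it. With Step 1, this proves the theorem.
\end{proof}

\section{Conclusion, open questions}

Section \ref{sec:trees} shows slightly more than Theorem \ref{thm:trees}. Whenever a one-sided test exists, the events $\{w_d>d\}$ give one, for a suitable $f$ of fixed depth. Thus the matching recursion of \cite{GM}, once penalized and suitably initialized, succeeds on the same parameter range as the likelihood ratio, and each of its updates is a linear assignment problem.

The argument does not determine how large the depth of $f$ must be near the boundary of that range. It also leaves open the conjecture of \cite{GLM} that partial alignment is computationally hard when no one-sided test exists.

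\appendix
\section{Additional proofs: logarithmic depth}\label{app}

In \cite{GLM} the algorithm is run with $d=\lfloor\kappa\log n\rfloor$ and $\theta=\exp(n^\gamma)$, where $\kappa\log\lambda<1/4$ and $0<\gamma<\kappa\log r$. We check that Theorem \ref{thm:graphs} holds for these values too.

We still have $n^4=o(\theta)$ and $\log\theta=o(r^d)$. Moreover $\nu\le\lambda/s<\lambda^2$, so $\nu^d=o(\sqrt n)$. The running time and Steps 1 and 2 therefore carry over once \eqref{eq:small} is established. Step 3 needs a new set $\cS$.

\subsection{Sizes of the balls}
Let $Y_j$ be the number of vertices at distance $j$ from $u$ in $G$. Given the ball of radius $j$, $Y_{j+1}$ is stochastically dominated by $\mathrm{Bin}(nY_j,\lambda/n)$. Hence, for $0\le x\le1/d$,
\[
\dE\,e^{xY_{j+1}}\le\dE\,e^{\lambda(e^x-1)Y_j}\le\dE\,e^{\lambda(1+1/d)xY_j}.
\]
Start from $x=1/(ed\lambda^d)$. The coefficient stays below $1/d$ during $d$ iterations, so $\dE\,e^{xY_j}\le e$ for $j\le d$. As $\lambda^d\le n^{1/4}$, we obtain $\Pr(Y_j>n^{1/3})\le\exp(1-n^{1/12}/(ed))$. A union bound over $u$, $j$ and the two graphs gives \eqref{eq:small}.

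\subsection{The exceptional set}
Call a self-avoiding path \emph{admissible} if it consists of at most $d$ edges of $G$ followed by at most $d$ edges of $G'$. Let $\cS_1$ be the set of vertices $u$ from which two distinct admissible paths lead to the same endpoint.

Suppose that $(u,u')\in\cM$, that $u\ne u'$, and that none of its three pairs $(D_i,D'_i)$ is separated. For each $i$, follow a path from $u$ in the tree $D_i\cup\{u\}$ until it first meets $D'_i\cup\{u'\}$, and continue in the latter tree to $u'$. This gives an admissible path $P_i$ in two parts, which are not both empty. A nonempty first part starts with the edge to the root of $D_i$, and a nonempty second part ends with the edge from the root of $D'_i$. The first part is empty only if $u\in D'_i$, and the second only if $u'\in D_i$. Each of these happens for at most one $i$. So some $P_i$ has two nonempty parts, and it differs from the other $P_j$ in its first or last edge. Thus $u\in\cS_1$.

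Now let $u\in\cS_1$, with paths $P\ne P'$. Some segment $R$ of $P'$ meets $P$ exactly in its two endpoints and shares no edge with it. The graph $P\cup R$ has $\ell$ edges and $\ell$ vertices, for some $\ell\le4d$. It is specified by the four lengths of the parts of $P$ and $R$, the two attachment positions, and the $\ell-1$ vertices other than $u$. Each specification occurs with probability $(\lambda/n)^\ell$. Therefore
\[
\Pr(u\in\cS_1)\le(2d+1)^6\lambda^{4d}/n=o(1).
\]
Define $\cS_2$ likewise with $G$ and $G'$ exchanged. The last paragraph of Step 3 now applies with $\cS=\cS_1\cup\cS_2$.

\end{document}
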